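\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\inr}{\operatorname{int}}
\newcommand{\dimh}{\dim_H}
\title[Weak Gibbs measures for arbitrary potentials]{Local dimension spectra of weak Gibbs measures for arbitrary potentials on parabolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study the local dimension spectrum of weak Gibbs measures on non-uniformly expanding $C^1$ Markov maps, with no sign condition on the potential. The conditional variational formula holds unless the potential attains its pressure on a parabolic orbit. In that case the formula is only a lower bound, and we characterise the functions which occur as spectra, up to the level of the hyperbolic dimension. We also show that, for every $\theta<1$, the hyperbolic dimension of a $C^{1+\theta}$ map can be arbitrarily small while its repeller is the whole interval.
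\end{abstract}
\maketitle

On a uniformly expanding conformal repeller, the local dimension spectrum of a weak Gibbs measure is determined by its potential; see \cite{Kess,FO}. For maps with parabolic points, spectra of particular measures, or parts of spectra, were found by Nakaishi \cite{N}, Pollicott and Weiss \cite{PW} and Yuri \cite{Yuri}. Inducing is used in \cite{HMU}, and a general thermodynamic approach is developed by Climenhaga \cite{C}.

The work closest to ours is that of Jordan and Rams \cite{JR}. They found the whole spectrum of an invariant weak Gibbs measure on a $C^1$ parabolic Markov map, for a strictly negative potential of zero pressure. The sign condition excludes some basic potentials, among them $-\log|T'|$ for the Manneville--Pomeau and Farey maps. They also record that it is unknown whether hyperbolic measures of a $C^1$ map approximate the dimension of the repeller. This property is a hypothesis in the theorems on Birkhoff spectra of Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP} and of Jaerisch and Takahasi \cite{JT}.

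We remove both the sign condition and the invariance. There turn out to be two cases. In the first, the theorem of \cite{JR} remains true as stated. In the second, the potential gives a lower bound for the spectrum and essentially nothing more. We also answer the question about hyperbolic measures in the negative.

Our lower bound concatenates typical words of invariant measures, as in \cite{GR,JJOP,JR}. To prescribe spectra we combine a Patterson-type measure \cite{Pat} with a labelled tree. The tree is related to the constructions of Buczolich and Seuret \cite{BS} and Barral \cite{Ba}, who prescribe spectra of measures not tied to any potential.

\section{Notation and results}

Let $J_1,\dots,J_p$, $p\ge2$, be non-degenerate closed subintervals of $[0,1]$ with disjoint interiors, and let $A$ be a primitive $p\times p$ matrix of zeros and ones. The map $T$ has $C^1$ branches $T_i:J_i\to\R$. We require $T_i(J_i)\supset J_j$ if $A(i,j)=1$, and $T_i(J_i)\cap\inr J_j=\emptyset$ otherwise. As in \cite{JR}, we assume that $|T_i'|\ge1$, with equality at no more than countably many points.

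Let $(\Sigma_A,\sigma)$ be the associated subshift, $\Pi:\Sigma_A\to[0,1]$ the coding map and $\Lambda=\Pi\Sigma_A$. All words are admissible, $[w]$ is the cylinder of the word $w$, and $\omega|n$ consists of the first $n$ symbols of $\omega$. Put $\psi(\omega)=\log|T_{\omega_1}'(\Pi\omega)|$. A \emph{parabolic orbit} is a periodic orbit of $\sigma$ on which $\psi$ vanishes.

For an invariant probability measure $\mu$ on $\Sigma_A$, let $h(\mu)$ be its entropy and $\lambda(\mu)=\int\psi\,d\mu$. Let $\M_+$ be the set of such measures with $\lambda(\mu)>0$. The \emph{hyperbolic dimension} is
\[
\eta=\sup_{\mu\in\M_+}\frac{h(\mu)}{\lambda(\mu)}.
\]

Let $\phi:\Sigma_A\to\R$ be continuous. After subtracting a constant, we assume throughout that its pressure $P(\phi)$ is zero. A probability measure $\tilde\nu$ on $\Sigma_A$ is \emph{weak Gibbs} for $\phi$ if
\[
\log\tilde\nu[\omega|n]=S_n\phi(\omega)+o(n)\quad\text{uniformly in }\omega.
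\]
Following \cite{Kess}, we do not require invariance. We also call $\nu=\Pi_*\tilde\nu$ weak Gibbs, and put
\[
X_\alpha=X_\alpha(\nu)=\Big\{x\in\Lambda:\ d_\nu(x):=\lim_{r\to0}\frac{\log\nu(B(x,r))}{\log r}=\alpha\Big\}.
\]
Balls are closed, and $\dimh\emptyset=0$.

For $\mu\in\M_+$ write $\alpha(\mu)=-\int\phi\,d\mu/\lambda(\mu)$. Let $\alpha_{\min}$ and $\alpha_{\max}$ be the infimum and supremum of these numbers. For $\alpha\in\R$ set
\[
F(\alpha)=\lim_{\epsilon\to0}\ \sup\Big\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in\M_+,\ |\alpha(\mu)-\alpha|<\epsilon\Big\}.
\]
Thus $F=-\infty$ outside $[\alpha_{\min},\alpha_{\max}]$. We write $F^+=\max(F,0)$.

By the variational principle, the sum of $\phi$ over any periodic orbit is at most zero. We call $\phi$ \emph{degenerate} if its sum over some parabolic orbit equals zero.

\begin{theorem}\label{main}
Let $\nu$ be a weak Gibbs measure for $\phi$.
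\begin{enumerate}
\item For every $\alpha\in[0,\infty)$,
\[
F^+(\alpha)\le\dimh X_\alpha\le\min(\alpha,\dimh\Lambda).
\]
\item If $\phi$ is not degenerate, then $X_\alpha\ne\emptyset$ exactly when $\alpha\in[\alpha_{\min},\alpha_{\max}]$. For finite $\alpha$ in this interval,
\[
\dimh X_\alpha=F(\alpha)=\max\Big\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in\M_+,\ \alpha(\mu)=\alpha\Big\},
\]
and this is a continuous concave function of $\alpha$.
\item If $\phi$ is not degenerate, then $\alpha_{\max}=\infty$ exactly when a parabolic orbit exists. In that case $F$ is non-decreasing and $\dimh X_\infty=\dimh\Lambda$.
\end{enumerate}
\end{theorem}

Negative potentials are not degenerate, so this contains \cite[Theorem 1]{JR}. Our main result deals with the remaining potentials. Recall that a set is \emph{analytic} if it is empty or a continuous image of $\N^\N$. Every Borel set is analytic.

\begin{theorem}\label{class}
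Let $\phi$ be degenerate. For a function $f:[0,\infty)\to[0,\eta]$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some weak Gibbs measure for $\phi$ has $\dimh X_\alpha=f(\alpha)$ for all $\alpha\in[0,\infty)$.
\item[(b)] Some weak Gibbs measure for $\phi$ has $\min(\dimh X_\alpha,\eta)=f(\alpha)$ for all $\alpha\in[0,\infty)$.
\item[(c)] $F^+(\alpha)\le f(\alpha)\le\alpha$ for all $\alpha$, and $\{\alpha:f(\alpha)>t\}$ is analytic for every $t$.
\end{enumerate}
\end{theorem}

When $\eta=\dimh\Lambda$, Theorems \ref{main} and \ref{class} therefore list all spectra on $[0,\infty)$ of all weak Gibbs measures, and both bounds in Theorem \ref{main}(1) are attained for degenerate $\phi$. For an arbitrary map they list all spectra on $[0,\eta]$.

For example, take the Farey map, for which $\eta=1$, and $\phi=-\psi$. Lebesgue measure is weak Gibbs for $\phi$ and has local dimension $1$ everywhere. Yet every Borel function with $0\le f(\alpha)\le\min(\alpha,1)$ and $f(1)=1$ is the spectrum of a weak Gibbs measure for the same potential. For conformal measures with bounded distortion away from the parabolic points, the spectrum is always $F^+$; see Proposition \ref{regular}.

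The equality $\eta=\dimh\Lambda$ was proved by Urba\'nski \cite{U} for $C^{1+\theta}$ parabolic Cantor sets, under further conditions near the parabolic points. Gelfert and Rams \cite[Theorem 1]{GR1} proved it for $C^{1+\mathrm{Lip}}$ systems with disjoint branch domains. In general it fails.

\begin{theorem}\label{example}
For any $\theta,s\in(0,1)$ there is a map $T$ with three full branches of class $C^{1+\theta}$, with $|T'|>1$ except at one fixed point, such that
\[
\Lambda=[0,1]\quad\text{and}\quad\eta\le s.
\]
\end{theorem}

This settles the question in \cite[Section 4]{JR} and \cite[Section 1]{JJOP}. Both papers also remark that H\"older continuity of $T'$ implies $\eta=\dimh\Lambda$. Theorem \ref{example} shows that this needs some additional hypothesis, such as those of \cite{U}. For these maps and any non-degenerate potential, $\dimh X_\alpha\le s$ for all finite $\alpha$, whereas $\dimh X_\infty=1$. So the spectrum can jump at infinity. The gap is caused by transience of an induced map; for gaps of this kind in systems with infinitely many branches see \cite{GJK}.

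Let us say what Theorem \ref{class} leaves open. If $\eta<\dimh\Lambda$, a spectrum may exceed $\eta$, as that of Lebesgue measure does in Theorem \ref{example}. We do not describe the part above $\eta$, nor do we prescribe $\dimh X_\infty$. We also do not classify the spectra of invariant weak Gibbs measures for degenerate potentials. Such measures need not exist. Indeed, they are fully supported equilibrium states, while for a parabolic map every equilibrium state of $-2\psi$ lives on the countable closed set $\{\psi=0\}$.

Section 2 compares balls with cylinders, and Section 3 gives an upper bound in terms of invariant measures. The three theorems are proved in Sections 4, 5 and 6.

\section{Cylinders and local dimension}

We use two standard facts about a finite measure $m$ on $\R$ \cite[Proposition 2.3]{F}. If the lower local dimension of $m$ is at most $s$ throughout a set, that set has dimension at most $s$. If it is at least $s$ throughout a Borel set of positive measure, that set has dimension at least $s$.

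The intervals of points sharing an itinerary of length $n$ are non-degenerate and have disjoint interiors. They shrink uniformly as $n\to\infty$. Otherwise, by compactness, some infinite itinerary would be shared by an interval, and the images of this interval would be non-overlapping and of strictly increasing length. Hence $\Pi$ is continuous and at most two-to-one.

Let $\Delta_w$ be the convex hull of $\Pi[w]$, and put $\Delta_n(\omega)=\Delta_{\omega|n}$. These intervals are non-degenerate, and $\Pi^{-1}(\inr\Delta_w)\subset[w]$. If $w$ has length $n$, the corresponding branch of $T^n$ maps $\Delta_{ww'}$ onto $\Delta_{w'}$. We abbreviate
\[
u_n=S_n\psi(\omega),\qquad v_n=-S_n\phi(\omega).
\]

Fix a finite, possibly empty, family of periodic orbits of $\sigma$. Let $Q$ consist of their projections and of the endpoints of $\Delta_1,\dots,\Delta_p$. The set $\B=\Pi^{-1}Q$ is finite, and $\sigma\B\subset\B$. To see this, let $y\in\B$. If $\Pi y$ is an endpoint of $\Delta_{y_1}$, then $\Pi\sigma y$ is an endpoint of $\Delta_{y_2}$. Otherwise $\Pi y=\Pi y'$ for some $y'$ in the family with $y_1'=y_1$, and $\Pi\sigma y=\Pi\sigma y'$.

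Take $\ell$ so large that elements of $\B$ are distinguished by their first $\ell-1$ symbols, and that some word of length $\ell$ begins no element of $\B$. Call a time $n$ \emph{good} for $\omega$ if $\omega_{n+1}\dots\omega_{n+\ell}$ begins no element of $\B$. By the choice of $\ell$,
\begin{equation}\label{bad}
\text{if none of }n,\dots,n'\text{ is good, then }\omega_{n+1}\dots\omega_{n'+\ell}\text{ begins an element of }\B.
\end{equation}
So every $\omega$ outside the countable set $E=\bigcup_n\sigma^{-n}\B$ has infinitely many good times.

\begin{lemma}\label{dist}
There is a non-decreasing sequence $V_n=o(n)$, with $V_n\ge\log(n+2)$, such that for all $\omega$ and $n\ge1$:
\begin{enumerate}
\item $S_n\phi$ and $S_n\psi$ vary by at most $V_n$ on $[\omega|n]$, and $\big|\log|\Delta_n(\omega)|+u_n\big|\le V_n$;
\item if $n$ is good for $\omega$ and $|\Pi\omega'-\Pi\omega|\le e^{-u_n-V_n}$, then $\omega'|n=\omega|n$ and $\sigma^n\omega'\notin\B$.
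\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\phi$ and $\log|T_i'|$ are uniformly continuous and cylinders shrink uniformly. This gives the first part, and shows that $\log|(T^n)'|=u_n+o(n)$ on $\Delta_{n+1}(\omega)$.

The sequences for which $0$ is good form a compact set disjoint from $\B$. Its projection is at some distance $2\varrho>0$ from $Q$. If $n$ is good, $B(\Pi\sigma^n\omega,\varrho)$ therefore lies in $\inr\Delta_{\omega_{n+1}}$ and misses $Q$. Its preimage in $\Delta_{n+1}(\omega)$ contains a ball about $\Pi\omega$ of radius $\varrho e^{-u_n-o(n)}$. It remains to enlarge $V_n$.
\end{proof}

\begin{lemma}\label{balls}
Let $\tilde\nu$ be a finite measure on $\Sigma_A$, $\nu=\Pi_*\tilde\nu$ and $x=\Pi\omega$. At good times,
\[
\nu\big(B(x,e^{-u_n-V_n})\big)\le\tilde\nu[\omega|n]\le\nu\big(B(x,|\Delta_n(\omega)|)\big).
\]
If $d_\nu(x)=\alpha<\infty$, the logarithm of each of these three terms is $-\alpha u_n+o(u_n)+O(V_n)$.
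\end{lemma}

\begin{proof}
The inequalities follow from Lemma \ref{dist}. Both radii tend to zero and have logarithm $-u_n+O(V_n)$.
\end{proof}

\section{Upper bounds and invariant measures}

Since $\sum_{|w|=n}|\Delta_w|\le1$, we have $P(-\psi)\le0$. Hence $h(\mu)\le\lambda(\mu)$ for all invariant $\mu$, and $0<\eta\le1$. Likewise $h(\mu)\le-\int\phi\,d\mu$, so $F(\alpha)\le\min(\alpha,\eta)$.

\begin{lemma}\label{legendre}
The function $F$ is concave and upper semi-continuous, and
\[
F(\alpha)=\inf\{t+q\alpha:\ q,t\in\R,\ P(q\phi-t\psi)\le0\}.
\]
\end{lemma}

\begin{proof}
Let $F_0(\alpha)=\sup\{h(\mu)/\lambda(\mu):\mu\in\M_+,\ \alpha(\mu)=\alpha\}$. For the probability measure proportional to $(1-a)\mu_0/\lambda(\mu_0)+a\mu_1/\lambda(\mu_1)$, both $\alpha(\cdot)$ and $h/\lambda$ are affine in $a$. So $F_0$ is concave. Its upper semi-continuous envelope $F$ is then the infimum of its affine majorants.

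Now $t+q\alpha$ majorises $F_0$ exactly when $h(\mu)+\int(q\phi-t\psi)\,d\mu\le0$ on $\M_+$. This expression is affine in $\mu$, so the inequality extends to all invariant measures by taking convex combinations. It then says that $P(q\phi-t\psi)\le0$.
\end{proof}

For continuous $g$, the Schauder--Tychonoff theorem provides a \emph{conformal} probability measure $m_g$ (see \cite{Kess}). This means that
\begin{equation}\label{conf}
m_g(wD)=e^{-nP(g)}\int_De^{S_ng(wy)}\,dm_g(y)
\end{equation}
whenever $w$ has length $n$ and $D$ is a Borel set of sequences which may follow $w$. As $A$ is primitive, $m_g$ has full support. For $g=q\phi-t\psi$ with $P(g)\le0$ we obtain
\begin{equation}\label{lowerm}
m_g[\omega|n]\ge c\exp\big(-qv_n-tu_n-(|q|+|t|)V_n\big).
\end{equation}
In particular, taking $g=\phi$,
\begin{equation}\label{partition}
\sum_{|w|=n}\sup_{[w]}e^{S_n\phi}\le Ce^{V_n},\qquad\text{so}\qquad v_n\ge-O(V_n).
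\end{equation}

Let $Y$ be the set of $\omega$ with $\limsup u_n/V_n=\infty$. Let $Y_\alpha$ be the set of $\omega$ for which $u_n/V_n\to\infty$ and $v_n/u_n\to\alpha$ along a common subsequence.

\begin{lemma}\label{upper}
We have $\dimh\Pi Y\le\eta$. If $\alpha<\infty$ and $Y_\alpha\ne\emptyset$, then $\dimh\Pi Y_\alpha\le F(\alpha)$; in particular $F(\alpha)\ge0$.
\end{lemma}

\begin{proof}
Let $g=q\phi-t\psi$ with $P(g)\le0$, and let $\omega\in Y_\alpha$. Along the subsequence, \eqref{lowerm} gives
\[
\Pi_*m_g\big(B(\Pi\omega,|\Delta_n(\omega)|)\big)\ge|\Delta_n(\omega)|^{t+q\alpha+o(1)}.
\]
So the lower local dimension of $\Pi_*m_g$ is at most $t+q\alpha$ on $\Pi Y_\alpha$. This forces $t+q\alpha\ge0$ and $\dimh\Pi Y_\alpha\le t+q\alpha$, and we apply Lemma \ref{legendre}. For $Y$ use $q=0$ and $t=\eta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with a construction used in all three theorems. Fix a word $\tau$ of length $\ell$ which begins no element of $\B$. A \emph{block family} is a non-empty set of words of equal length, each of which begins with $\tau$ and may be followed by $\tau$.

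\begin{lemma}\label{moran}
Let $\mu_j\in\M_+$ satisfy $\alpha(\mu_j)\to\alpha\in[0,\infty]$ and $h(\mu_j)/\lambda(\mu_j)\to s$. Let $V_n\le e_n=o(n)$. There are block families $W_i$ and positive numbers $d_i\to\infty$ with the following properties. Put $K=W_1W_2\cdots\subset\Sigma_A$ and $U_i=d_1+\dots+d_i$, and let $n_i$ be the total length of the first $i$ blocks. Then, uniformly on $K$,
\begin{equation}\label{limits}
\frac{\log\#W_i}{d_i}\to s,\quad\frac{U_{i+1}}{U_i}\to1,\quad\frac{e_{n_i}}{U_i}\to0,\quad\frac{u_{n_i}}{U_i}\to1,\quad\frac{v_{n_i}}{U_i}\to\alpha.
\end{equation}
If $\lambda(\mu_j)\to0$ and $\int\phi\,d\mu_j\to0$, then also $u_n,v_n=o(n)$ uniformly on $K$.

For any finite measure $m$ on $\Sigma_A$ and any $\omega\in K$, the lower and upper local dimensions of $\Pi_*m$ at $\Pi\omega$ are the lower and upper limits of
\begin{equation}\label{symb}
-\frac{\log m[\omega|n_i]}{U_i}.
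\end{equation}
Moreover $\dimh\Pi K=s$.
\end{lemma}

\begin{proof}
Write $\lambda_j=\lambda(\mu_j)$. Every invariant measure is a weak* limit of ergodic measures whose entropies converge to its own (see \cite[Lemma 4.2]{O}). Apply the Birkhoff and Shannon--McMillan--Breiman theorems to an ergodic measure which approximates $\mu_j$ in this sense. Attach $\tau$ and connecting words of fixed length to its typical words, and discard surplus words. We get a block family $W^{(j)}$, with words of length $l_j\ge j/\lambda_j$, such that on each of its cylinders the three numbers
\[
\log\#W^{(j)}-l_jh(\mu_j),\qquad S_{l_j}\psi-l_j\lambda_j,\qquad S_{l_j}\phi-l_j\int\phi\,d\mu_j
\]
have modulus at most $l_j\lambda_j/j$.

At stage $j$ we use $W^{(j)}$ repeatedly, with $d_i=l_j\lambda_j$. We continue until the current values of $U_i$ and $n_i$ are at least $jl_{j+1}\lambda_{j+1}$ and $jl_{j+1}$ respectively, and until
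\[
e_n\le\frac nj\min(\lambda_1,\dots,\lambda_{j+1})\quad\text{for all }n\ge n_i.
\]
During stage $j+1$ we have $U_i\ge n_i\min(\lambda_1,\dots,\lambda_{j+1})$, so $e_{n_i}/U_i\le1/j$. Also $U_{i+1}/U_i\to1$ and $n_{i+1}/n_i\to1$. The remaining limits follow by summing the estimates over the blocks. The same sums give $u_{n_i},v_{n_i}=o(n_i)$ in the additional case, and this extends to all $n$ since $n_{i+1}/n_i\to1$.

Every $n_i$ is a good time for $\omega\in K$. By Lemma \ref{balls}, $m[\omega|n_i]$ lies between the measures of two balls about $\Pi\omega$ with radii $e^{-(1+o(1))U_i}$. Since $U_{i+1}/U_i\to1$, this proves the claim about \eqref{symb}. Finally, the measure which chooses the blocks independently and uniformly has local dimension $s$ throughout $\Pi K$.
\end{proof}

We now prove the theorem, taking the family of periodic orbits in Section 2 to be empty. Let $e_n\ge V_n$ bound the error in the weak Gibbs property. By \eqref{limits} and \eqref{symb}, the set from Lemma \ref{moran} satisfies $\Pi K\subset X_\alpha$. Hence $X_\alpha\ne\emptyset$ on $[\alpha_{\min},\alpha_{\max}]$. Choosing $\mu_j$ with $h(\mu_j)/\lambda(\mu_j)\to F(\alpha)$ gives $\dimh X_\alpha\ge F(\alpha)$. The bound $\dimh X_\alpha\le\alpha$ is the first fact of Section 2. This proves part 1.

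From now on $\phi$ is not degenerate. An ergodic measure with $\lambda=0$ lives on the countable set $\{\psi=0\}$, hence on a parabolic orbit. By the ergodic decomposition, $\lambda(\mu)-\int\phi\,d\mu>0$ for every invariant $\mu$. By compactness there is $c>0$ such that
\begin{equation}\label{nondeg}
u_n+v_n\ge cn\quad\text{for all }\omega\text{ and all large }n.
\end{equation}

Let $\alpha<\infty$, $\omega\notin E$ and $\Pi\omega\in X_\alpha$. Lemma \ref{balls} gives $v_n=\alpha u_n+o(n)$ along good times. By \eqref{nondeg}, $u_n/n$ is bounded away from zero at these times, so $\omega\in Y_\alpha$. Lemma \ref{upper} shows that $\alpha\in[\alpha_{\min},\alpha_{\max}]$ and, as $E$ is countable, that $\dimh X_\alpha\le F(\alpha)$.

Suppose next that all codes of $x$ lie in $E$. Each code $\omega$ is eventually periodic, and $x$ is an endpoint of $\Delta_n(\omega)$ for large $n$. When $|\Delta_{n+1}(\omega)|\le r<|\Delta_n(\omega)|$, the sequences near $\omega$ contribute between $\tilde\nu[\omega|n+1]$ and $\tilde\nu[\omega|n]$ to $\nu(B(x,r))$. So $d_\nu(x)$ is the least of the limits of $v_n/u_n$ over the codes of $x$. By \eqref{nondeg}, each limit is either $\alpha(\mu)$ for a periodic measure $\mu\in\M_+$, or is infinite and comes from a parabolic orbit.

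If there is no parabolic orbit, then $u_n/n$ is uniformly bounded away from zero for large $n$. So $\alpha_{\max}<\infty$, and the last inequality in Lemma \ref{balls}, which holds at all times, gives $X_\infty=\emptyset$. If $\mu_0$ is the measure on a parabolic orbit and $\mu\in\M_+$, then $(1-a)\mu_0+a\mu$ has the same value of $h/\lambda$ as $\mu$, and its value of $\alpha(\cdot)$ tends to infinity as $a\to0$. So $\alpha_{\max}=\infty$, and Lemma \ref{moran} gives $\dimh X_\infty\ge\eta$. This completes the description of the non-empty level sets.

If $\alpha(\mu_j)\to\alpha<\infty$, then \eqref{nondeg} keeps $\lambda(\mu_j)$ away from zero. Upper semi-continuity of entropy now shows that $F(\alpha)$ is the stated maximum. A concave upper semi-continuous function on an interval is continuous. If it is non-negative on $[\alpha_{\min},\infty)$, it is non-decreasing.

It remains to show that $\dimh(\Lambda\setminus X_\infty)\le\eta$, which together with $\dimh X_\infty\ge\eta$ gives part 3. Here we follow \cite{JR}. By Lemma \ref{upper} we need only consider $\omega$ with $u_n=o(n)$. For these $v_n\ge cn/2$ eventually.

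Fix $\beta,\delta>0$. For large $n$, at most $e^{2\delta n}$ cylinders of length $n$ contain a point with $u_n\le\delta n$, because their intervals have length at least $e^{-2\delta n}$. So those of our points $\Pi\omega$ which lie within $e^{-\beta n}$ of $\partial\Delta_n(\omega)$ infinitely often form a set of dimension at most $2\delta/\beta$. As $\delta$ is arbitrary, this dimension is zero. Discard these sets for all rational $\beta$. At any remaining point $x$,
\[
\nu(B(x,e^{-\beta n}))\le\tilde\nu[\omega|n]\le e^{-cn/3}
\]
for every $\beta>0$ and all large $n$. Thus $x\in X_\infty$, and the theorem is proved.

\medskip
Under a distortion hypothesis, the same argument applies to conformal measures of degenerate potentials.

\begin{proposition}\label{regular}
Suppose that there are finitely many parabolic orbits. Suppose also that for each closed interval $J\subset\inr\Delta_a$ missing their projections, the oscillations of $\log|(T^n)'|$ and $S_n\phi$ on the $n$th inverse images of $J$ are bounded independently of $n$ and of the branch. Then $\nu=\Pi_*m_\phi$ satisfies $\dimh X_\alpha=F^+(\alpha)$ for all $\alpha\in[0,\infty)$.
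\end{proposition}

\begin{proof}
Include all parabolic orbits in $\B$. There are $\varrho'>0$ and finitely many closed intervals missing $Q$ such that, at any good time $n$, one of them contains $B(\Pi\sigma^n\omega,\varrho')$. Its inverse image $J'$ lies between two balls about $\Pi\omega$ with radii comparable to $e^{-u_n}$. In particular $u_n\to\infty$.

By \eqref{conf}, $\nu(J')\asymp e^{-v_n}$. Also $\Pi_*m_g(J')\ge ce^{-qv_n-tu_n}$ for $g=q\phi-t\psi$ with $P(g)\le0$. If $\omega\notin E$ and $\Pi\omega\in X_\alpha$, the first estimate gives $v_n/u_n\to\alpha$ along good times. The second then bounds the lower local dimension of $\Pi_*m_g$ by $t+q\alpha$. We conclude as in Lemma \ref{upper}, and the lower bound is Theorem \ref{main}(1).
\end{proof}

\section{Proof of Theorem \ref{class}}

Clearly (a) implies (b). Assume (b). The inequalities in (c) follow from Theorem \ref{main}(1) and $F\le\eta$. The set $\{(\alpha,x):d_\nu(x)=\alpha\}$ is Borel. By Frostman's lemma, for $t\ge0$ we have $\dimh X_\alpha>t$ exactly when there are a rational $t'>t$, an integer $C$ and a probability measure $m$ on $[0,1]$ such that
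\[
m(X_\alpha)=1\quad\text{and}\quad m(J)\le C|J|^{t'}\text{ for all open intervals }J.
\]
These conditions define a Borel set of pairs $(\alpha,m)$ \cite[Theorem 17.25]{Ke}. Its projection is analytic, and (c) follows.

Now assume (c). Let $z$ be a point of a parabolic orbit over which $\phi$ sums to zero, so that the sums $S_n\phi(z)$ are bounded. Include this orbit in $\B$, and let $\mu_z$ be its invariant measure.

Choose $\mu_j'\in\M_+$ with $h(\mu_j')/\lambda(\mu_j')\to\eta$ and with $\alpha(\mu_j')$ convergent in $[0,\infty]$. Apply Lemma \ref{moran} to $\mu_j=(1-1/j)\mu_z+\mu_j'/j$. We get a compact set $K$ with $\log\#W_i=(\eta+o(1))d_i$ and
\begin{equation}\label{neutral}
u_n,v_n=o(n)\quad\text{uniformly on }K.
\end{equation}
Our measure will be the sum of a measure on $K$ with spectrum $f$ and a weak Gibbs measure which is negligible near $K$ and has the smallest possible spectrum.

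\begin{lemma}\label{tree}
There is a finite measure $m$ on $K$ such that
\[
\dimh\{x\in\Pi K:d_{\Pi_*m}(x)=\alpha\}=f(\alpha)\quad\text{for all }\alpha\in[0,\infty).
\]
\end{lemma}

\begin{proof}
The set $\Gamma=\{(\alpha,s):0<s<f(\alpha)\}$ is the union of the sets $\{f>t\}\times(0,t]$ over rational $t>0$, so it is analytic. It is non-empty because $F^+\not\equiv0$. Take a continuous surjection $\Phi:\{0,1,2,\dots\}^\N\to\Gamma$. To a finite binary word $\xi=0^{k_1}1\cdots0^{k_j}10^k$, where $j\ge0$, assign
\[
(\alpha_\xi,s_\xi)=\Phi(k_1,\dots,k_j,0,0,\dots).
\]
Along every infinite binary sequence $\xi$ these pairs converge to a point $(\alpha_\xi,s_\xi)$ of $\Gamma$, and every point of $\Gamma$ arises in this way.

We build a tree of words $w\in W_1\cdots W_i$, each with a binary label and a weight $\pi(w)$. Choose $i_0$ so that $\#W_i\ge3$ for $i>i_0$. The root is any word of level $i_0$, with empty label and weight $1$. Given a node $w$ of level $i-1$ with label $\xi$, put
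\[
b=\min\big(\lceil e^{s_\xi d_i}\rceil,\ \lfloor(\#W_i-1)/2\rfloor\big).
\]
Since $s_\xi<\eta$, we have $\log b=(s_\xi+o(1))d_i$ uniformly in $\xi$. Extend $w$ by $2b$ different words of $W_i$. Label $b$ of these children $\xi0$ and the others $\xi1$, and give each the weight $\pi(w)e^{-\alpha_\xi d_i}/8$. At least one word $w^*\in W_i$ is unused, and we choose a point $y_w\in K\cap[ww^*]$. Define
\[
m=\sum_w\pi(w)\delta_{y_w}.
\]

Since $s_\xi<\alpha_\xi$, the children of $w$ have total weight at most $\pi(w)/2$. Hence $m$ is finite, and $\pi(w)\le m[w]\le2\pi(w)$ for every node $w$.

If $\omega\in K$ is neither an atom nor an infinite branch of the tree, then $m[\omega|n_i]=0$ eventually. The atoms are countable, so they do not affect dimensions. If $\omega$ is a branch with label $\xi$, then
\[
-\log m[\omega|n_i]=(\alpha_\xi+o(1))U_i,
\]
because $d_i\to\infty$. By \eqref{symb}, $d_{\Pi_*m}(\Pi\omega)=\alpha_\xi$.

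It remains to find the dimension of the projection of the set of branches with $\alpha_\xi=\alpha$. Consider the probability measure which divides the mass of each node equally among its $2b$ children. By \eqref{symb} its local dimension at such a branch is $s_\xi<f(\alpha)$. This gives the upper bound $f(\alpha)$.

For the lower bound fix $\xi$ with $\alpha_\xi=\alpha$, and divide the mass equally among the $b$ children whose labels follow $\xi$. This measure has local dimension $s_\xi$ at every branch labelled $\xi$. The supremum of these values $s_\xi$ is $f(\alpha)$ whenever $f(\alpha)>0$.
\end{proof}

\begin{lemma}\label{base}
There is a weak Gibbs measure $\nu_0$ for $\phi$ such that $d_{\nu_0}=\infty$ on $\Pi K$ and $\dimh X_\alpha(\nu_0)\le F^+(\alpha)$ for all $\alpha\in[0,\infty)$.
\end{lemma}

\begin{proof}
The sequence $b_n=V_n+\max_Ku_n$ is non-decreasing, and $b_n=o(n)$ by \eqref{neutral}. Choose $0=N_1<N_2<\cdots$ so that $j!\sqrt{b_n/n}\le1/j$ for $n>N_j$, $j\ge2$. Put $a_n=j!\sqrt{nb_n}$ for $N_j<n\le N_{j+1}$. Then $a_n$ is increasing and
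\begin{equation}\label{an}
a_n=o(n),\qquad a_n/b_n\to\infty,\qquad a_{N_j+1}\ge j\,a_{N_j}.
\end{equation}
Define
\[
\tilde\nu_0=\sum_{k\ge1}e^{-a_k}\sum_{y\in\sigma^{-k}z}e^{S_k\phi(y)}\delta_y,\qquad\nu_0=\Pi_*\tilde\nu_0.
\]
We call $k$ the generation of an atom in this sum. The measure is finite by \eqref{partition}. Normalising it will not affect the conclusions.

We first estimate $\tilde\nu_0[\omega|n]$ for large $n$. By \eqref{partition}, the generations $k\ge n$ contribute at most
\[
Ce^{-v_n+V_n}\sum_{k\ge n}e^{-a_k+V_{k-n}}\le e^{-v_n-a_n/2}.
\]
Each generation $k<n$ contributes at most one atom. Its mass is at most $Ce^{-v_n+V_n}$, since the Birkhoff sums of $\phi$ at $z$ are bounded. On the other hand, by primitivity there is $k_0$ such that every cylinder of length $n$ meets $\sigma^{-n-k_0}z$. Therefore
\begin{equation}\label{nulow}
\tilde\nu_0[\omega|n]\ge ce^{-v_n-V_n-a_{n+k_0}}.
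\end{equation}
These estimates show that $\tilde\nu_0$ is weak Gibbs.

If $n$ is good for $\omega$, then by Lemma \ref{dist}(2) the ball of radius $e^{-u_n-V_n}$ about $\Pi\omega$ contains no atom of generation at most $n$. So for large good $n$,
\begin{equation}\label{nuup}
\nu_0\big(B(\Pi\omega,e^{-u_n-V_n})\big)\le e^{-v_n-a_n/2}.
\end{equation}
For $\omega\in K$ and $n=n_i$, the radius is $e^{-(1+o(1))U_i}$ and the right side is at most $e^{-a_{n_i}/3}$. As $a_{n_i}/U_i\to\infty$ and $U_{i+1}/U_i\to1$, we get $d_{\nu_0}=\infty$ on $\Pi K$.

Now let $\alpha<\infty$, $\omega\notin E$ and $\Pi\omega\in X_\alpha(\nu_0)$. Lemma \ref{balls}, \eqref{nulow} and \eqref{nuup} give, along good times,
\begin{equation}\label{two}
\frac{a_n}2-o(u_n)-O(V_n)\le\alpha u_n-v_n\le a_{n+k_0}+o(u_n)+O(V_n).
\end{equation}
If $u_n/a_{n+k_0}$ is unbounded along good times, then $\omega\in Y_\alpha$, and Lemma \ref{upper} applies. Otherwise, the first inequality in \eqref{two} and the bound $v_n\ge-O(V_n)$ show that for some integer $C$,
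\begin{equation}\label{trap}
a_n/C\le u_n\le Ca_{n+k_0}\quad\text{at all large good times}.
\end{equation}
We finish by proving that, for each $C$, the sequences outside $E$ satisfying \eqref{trap} project to a set of dimension zero.

Take such an $\omega$ and a large $j$. Let $n$ be its last good time not exceeding $N_j-k_0$, and $n'$ its first good time after $N_j$. Then $u_n\le Ca_{N_j}$, so $|\Delta_n(\omega)|\ge e^{-Ca_{N_j}-V_{N_j}}$. Intervals of the same level do not overlap. Hence there are at most
\[
N_je^{Ca_{N_j}+V_{N_j}}\le e^{(C+1)a_{N_j}}
\]
possibilities for the word $\omega|n$. Apply \eqref{bad} to the times from $n+1$ to $N_j-k_0$, and to those from $N_j+1$ to $n'-1$. Given $\omega|n$ and $n'$, this leaves at most $C'=(\#\B)^2p^{k_0+2}$ possibilities for $\omega|n'$. Moreover $|\Delta_{n'}(\omega)|\le e^{-a_{n'}/(2C)}$ by \eqref{trap}.

We have obtained, for each $j$, a family of intervals such that each of our points is covered by all but finitely many of the families. For $t>0$ and large $j$, \eqref{an} bounds the sum of the $t$th powers of the lengths in the $j$th family by
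\[
C'\sum_{n'>N_j}\exp\Big((C+1)a_{N_j}-\frac{ta_{n'}}{2C}\Big)\le C'\sum_{n'>N_j}\exp\Big(-\frac{ta_{n'}}{4C}\Big).
\]
This tends to zero because $a_n/\log n\to\infty$.
\end{proof}

Let $\tilde\nu$ be the normalisation of $\tilde\nu_0+m$. If $m[\omega|n]>0$, then $[\omega|n]$ meets $K$, so $S_n\phi(\omega)=o(n)$ by \eqref{neutral}. Hence $m[\omega|n]\le e^{S_n\phi(\omega)+o(n)}$ uniformly, and $\tilde\nu$ is weak Gibbs.

Outside the compact set $\Pi K$, the measures $\nu$ and $\nu_0$ have the same local dimensions. On $\Pi K$ we have $d_{\nu_0}=\infty$, so $\nu$ has a finite local dimension $\alpha$ exactly where $\Pi_*m$ does. Since $F^+\le f$, Lemmas \ref{tree} and \ref{base} give $\dimh X_\alpha(\nu)=f(\alpha)$ for every finite $\alpha$. This proves (a).

\section{Proof of Theorem \ref{example}}

We construct the inverse branches $f_0,f_1,f_2$ on an interval $[0,L]$, which can then be rescaled. The branch $f_0$ will be parabolic. After a long passage near its fixed point, almost all of the length will be taken up by points about to make a much longer passage. Recurrent points will then form a small set.

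Choose $\delta\in(0,1/4]$ with $1/(1+\delta)\ge\theta$, and put $M=3/s$. Fix a smooth non-increasing function $\Theta:[0,\infty)\to(0,1]$ with $\Theta=1$ on $[0,1]$ and $\Theta(y)=y^{-M}$ for $y\ge2$. Then $\Theta(y)\le(2/y)^M$ for all $y>0$. An integer $N\ge8$ and a number $\epsilon>0$ will be chosen later. Let $c=4N^\delta$, and write $\|t\|$ for the distance from $t$ to the nearest integer. For $t\ge1/2$ define
\[
G(t)=(1+e^{-t})\,\Theta\big(\lceil t\rceil^{1+\delta}\|t\|/c\big),\qquad H(t)=\int_{1/2}^tG.
\]
The function $G$ is positive and continuous, $G(t+1)<G(t)$, and $1<G<2$ on $[1/2,3/2]$. Its integral over $[k-1,k]$ is $O(k^{-1-\delta})$, so $L=H(\infty)$ is finite.

Put $I_n=H([n-1/2,n+1/2])$ and $R(m)=\sum_{n>m}|I_n|$. For $n>N$ we have $G\ge1$ on $[n-cn^{-1-\delta},n]$, so $|I_n|\ge cn^{-1-\delta}$. Hence $R(m)\ge4(N/m)^\delta$ for $m\ge N$. In particular,
\begin{equation}\label{tail}
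R(N)\ge4,\qquad R(m)\ge m^{-\delta}\quad\text{for all }m\ge1.
\end{equation}
Define $f_0(H(t))=H(t+1)$ and $f_0(L)=L$. Then
\[
f_0'(H(t))=G(t+1)/G(t)\in(0,1).
\]

\begin{lemma}
The map $f_0$ is $C^{1+\theta}$ on $[0,L]$, and $f_0'(L)=1$.
\end{lemma}

\begin{proof}
Let $\zeta(y)=\log\Theta(e^y)$. Its first two derivatives are bounded, and $\zeta''$ vanishes outside $[0,\log2]$. For $t\in(k-1,k)$ we have $\log f_0'(H(t))=\rho_1(t)+\rho_2(t)$, where
\[
\rho_1(t)=\log\frac{1+e^{-t-1}}{1+e^{-t}},\qquad\rho_2(t)=\zeta(y+h_k)-\zeta(y).
\]
Here $y=\log(k^{1+\delta}\|t\|/c)$ and $h_k=(1+\delta)\log(1+1/k)\le2/k$. The derivative $\rho_1'$ decays exponentially, while $1/G$ grows at most polynomially. So $\rho_1$ is Lipschitz as a function of $x=H(t)$, and it tends to zero at $L$.

The function $\rho_2$ vanishes near the integers and is $O(1/k)$. Away from the half-integers,
\[
|\rho_2'(t)|=|\zeta'(y+h_k)-\zeta'(y)|/\|t\|.
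\]
This is zero unless $-2\le y\le\log2$. In that range $1/\|t\|=O(k^{1+\delta})$ and $G(t)\ge2^{-M}$. So, as a function of $x$, $\rho_2$ has Lipschitz constant $O(k^\delta)$ on $H([k-1,k])$. At two points of this interval a distance $r$ apart, its values differ by at most
\[
C\min(k^\delta r,1/k)\le Cr^{1/(1+\delta)},
\]
with $C$ independent of $k$. As $\rho_2$ vanishes at the points $H(k)$, it is H\"older with this exponent on all of $[0,L)$, and it tends to zero at $L$.
\end{proof}

The point $y_0=H(1)$ divides $I_1$ into a left and a right interval, of lengths $l_1,l_2\in(1/2,1)$. By \eqref{tail} there is a smooth function $\gamma:[0,L]\to(0,1]$ with integral $1$ such that $\gamma=1$ on $[L-1/2,L]$ and $\gamma\le\epsilon$ on $I_1\cup\dots\cup I_N$. Put
\[
f_1(x)=y_0-l_1\int_x^L\gamma,\qquad f_2(x)=y_0+l_2\int_x^L\gamma.
\]
The images of $f_1,f_2,f_0$ tile $[0,L]$. All their derivatives have modulus less than $1$, except for $f_0'(L)=1$. So their inverses define a $C^{1+\theta}$ map $T$ of the required kind with $\Lambda=[0,L]$. It remains to bound $\eta$.

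For $i\in\{1,2\}$ and $n\ge1$, let $g_{i,n}=f_i\circ f_0^{n-1}$. This maps $I_1$ onto $f_i(I_n)\subset I_1$. Let $y=H(1+\beta)\in f_{i'}(I_m)$, where $i'\in\{1,2\}$. By \eqref{tail},
\[
|y-y_0|\ge\tfrac12\min\big(\tfrac12,R(m)\big)\ge\tfrac14m^{-\delta}.
\]
Thus $|\beta|\ge m^{-\delta}/8$, and
\[
|g_{i,n}'(y)|\le\frac{G(n+\beta)}{G(1+\beta)}\le2\Theta(n|\beta|/c)\le2\Big(\frac{16cm^\delta}n\Big)^M.
\]
For $n\le N$ we also have $|g_{i,n}'|\le\epsilon$. Consequently
\begin{equation}\label{rank}
|g_{i,n}'|^s\le c_nm^{3\delta}\ \text{ on }f_{i'}(I_m),\qquad
c_n=\begin{cases}\epsilon^s,&n\le N,\\ 2(16c/n)^3,&n>N.\end{cases}
\end{equation}
Since $c=4N^\delta$ and $\delta\le1/4$,
\[
S:=2\sum_{n\ge1}c_nn^{3\delta}\le2\epsilon^sN^2+C_0N^{6\delta-2}
\]
with an absolute constant $C_0$. We choose first $N$ and then $\epsilon$ so that $S<1$.

Let $Z$ be the set of sequences in $\{0,1,2\}^\N$ which begin with $1$ and contain the word $11$ infinitely often. Such a sequence is a concatenation of words $i0^{n-1}$ with $i\in\{1,2\}$, and $n=1$ occurs infinitely often. So each point of $\Pi Z$ lies, for infinitely many $k$, in an interval of the form
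\[
g_{i_1,n_1}\circ\dots\circ g_{i_k,n_k}\big(f_i(I_1)\big).
\]
Set $n_{k+1}=1$. By \eqref{rank}, the $s$th power of the length of this interval is at most
\[
\prod_{j=1}^kc_{n_j}n_{j+1}^{3\delta}\le\prod_{j=1}^kc_{n_j}n_j^{3\delta}.
\]
For fixed $k$ these bounds sum to at most $2S^k$. Since $\sum_kS^k<\infty$, we have $\dimh\Pi Z\le s$.

Finally let $\mu\in\M_+$. Apply Lemma \ref{moran} with $\mu_j=\mu$, any potential, and a word $\tau$ beginning with $11$. Such a word exists once $\ell$ is large. Then $K\subset Z$, and
\[
h(\mu)/\lambda(\mu)=\dimh\Pi K\le s.
\]
Hence $\eta\le s$, which proves Theorem \ref{example}.

\begin{thebibliography}{JJOP}
\bibitem[Ba]{Ba} J. Barral, \emph{Inverse problems in multifractal analysis}, arXiv:1311.3895.
\bibitem[BS]{BS} Z. Buczolich and S. Seuret, \emph{Measures and functions with prescribed homogeneous multifractal spectrum}, J. Fractal Geom. \textbf{1} (2014), 295--333.
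\bibitem[C]{C} V. Climenhaga, \emph{The thermodynamic approach to multifractal analysis}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1409--1450.
\bibitem[F]{F} K. Falconer, \emph{Techniques in Fractal Geometry}, Wiley, 1997.
\bibitem[FO]{FO} D.-J. Feng and E. Olivier, \emph{Multifractal analysis of weak Gibbs measures and phase transition---application to some Bernoulli convolutions}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 1751--1784.
\bibitem[GR1]{GR1} K. Gelfert and M. Rams, \emph{Geometry of limit sets for expansive Markov systems}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2001--2020.
\bibitem[GR2]{GR} K. Gelfert and M. Rams, \emph{The Lyapunov spectrum of some parabolic systems}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 919--940.
\bibitem[GJK]{GJK} M. Gr\"oger, J. Jaerisch and M. Kesseb\"ohmer, \emph{Dimension gap and phase transition for one-dimensional random walks with reflective boundary}, arXiv:2601.05698.
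\bibitem[HMU]{HMU} P. Hanus, R. D. Mauldin and M. Urba\'nski, \emph{Thermodynamic formalism and multifractal analysis of conformal infinite iterated function systems}, Acta Math. Hungar. \textbf{96} (2002), 27--98.
\bibitem[JT]{JT} J. Jaerisch and H. Takahasi, \emph{Mixed multifractal spectra of Birkhoff averages for non-uniformly expanding one-dimensional Markov maps with countably many branches}, arXiv:2004.04347.
\bibitem[JJOP]{JJOP} A. Johansson, T. Jordan, A. \"Oberg and M. Pollicott, \emph{Multifractal analysis of non-uniformly hyperbolic systems}, Israel J. Math. \textbf{177} (2010), 125--144; arXiv:0801.1383.
\bibitem[JR]{JR} T. Jordan and M. Rams, \emph{Multifractal analysis of weak Gibbs measures for non-uniformly expanding $C^1$ maps}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 143--164; arXiv:0806.0727.
\bibitem[Kec]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
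\bibitem[Kes]{Kess} M. Kesseb\"ohmer, \emph{Large deviation for weak Gibbs measures and multifractal spectra}, Nonlinearity \textbf{14} (2001), 395--409.
\bibitem[N]{N} K. Nakaishi, \emph{Multifractal formalism for some parabolic maps}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 843--857.
\bibitem[O]{O} L. Olsen, \emph{Multifractal analysis of divergence points of deformed measure theoretical Birkhoff averages}, J. Math. Pures Appl. \textbf{82} (2003), 1591--1649.
\bibitem[P]{Pat} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.
\bibitem[PW]{PW} M. Pollicott and H. Weiss, \emph{Multifractal analysis of Lyapunov exponent for continued fraction and Manneville--Pomeau transformations and applications to Diophantine approximation}, Comm. Math. Phys. \textbf{207} (1999), 145--171.
\bibitem[U]{U} M. Urba\'nski, \emph{Parabolic Cantor sets}, Fund. Math. \textbf{151} (1996), 241--277.
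\bibitem[Y]{Yuri} M. Yuri, \emph{Multifractal analysis of weak Gibbs measures for intermittent systems}, Comm. Math. Phys. \textbf{230} (2002), 365--388.
\end{thebibliography}
\end{document}
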